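# The Diversity-Multiplexing Tradeoff of Half-Duplex Relay Networks Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract**—The optimal diversity-multiplexing tradeoff (DMT) of a slow fading network of full-duplex relays is given by the cut-set bound. For half-duplex relays with receiver channel knowledge, it is known only for particular topologies, and a general characterization has remained open. We show that no algorithm can provide one. We construct a fixed acyclic graph with one source, one destination and single-antenna half-duplex relays, joined by independent Rayleigh links. Given the average SNR exponents of the links and a multiplexing gain, it is undecidable whether this network achieves the transmit diversity bound. All relaying schemes and all frame lengths are allowed. On the instances we construct, the bound is always achievable if the relays know every channel gain, so the difficulty comes entirely from distributed scheduling. It follows that the DMT of this graph is not given by any finite min-max formula. The DMT is also undecidable for multi-antenna networks whose links all have the same average SNR.

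## I. Introduction and Problem Description

Cooperative diversity lets terminals share their antennas over a slow fading channel [3], [4]. Its usual benchmark is the diversity-multiplexing tradeoff (DMT) [2]. No scheme can do better than a system in which every terminal heard by the destination knows the message in advance. For single-antenna terminals, if link $e$ has average signal-to-noise ratio $\mathsf{SNR}^{a_e}$, this gives the *transmit diversity bound*

$$d_{\rm MISO}(r)=\sum_{e\text{ entering the destination}}(a_e-r)^+ .\tag{1}$$

Yang and Belfiore [1] asked whether half-duplex relays can reach this bound in a two-hop network with a direct link and $a_e=1$. They showed that slotted amplify-and-forward approaches it when the relays are isolated from each other. The bound was later attained with one relay by compress-and-forward [5], and with any number of isolated relays by quantize-map-and-forward (QMF) [6]. Parallel-path and layered networks were treated in [7], [8], and the multi-antenna single-relay channel in [9].

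With full-duplex relays, QMF achieves the cut-set DMT of every network [10]. Half-duplex relays must also decide when to listen. If a scheduler knows all the gains, the best schedule solves a linear program for each channel realization. Without one, each relay must decide from the channel state information (CSI) that reaches it. Kolte, Özgür and Diggavi [11] showed that this can strictly reduce the DMT. They solved a family of single-relay channels and a network of two parallel relays, and they identified the DMT of general half-duplex networks as an open problem.

The general form of the question in [1] is therefore: *given a network of half-duplex relays, can one tell whether it achieves the bound (1)?* We prove that one cannot. Our contributions are the following.

- We construct a fixed graph of single-antenna terminals for which no algorithm decides, from the exponents $a_e$ and the multiplexing gain $r$, whether the optimal DMT equals (1).
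- It is equally undecidable whether receiver CSI is as good as global CSI, and whether half-duplex relays are as good as full-duplex ones.
- The DMT of this graph is not given by any finite combination of arithmetic operations, minimizations and maximizations. With a static schedule or a global scheduler, it is.
- The DMT remains undecidable when all links are identically distributed and the terminals have several antennas.

Undecidability is known for network coding with many messages [12], and for channels with memory, where it is derived from probabilistic automata [13]. That incomparable information makes team decisions undecidable goes back to [14]. Our setting has a single message and a channel that is constant over the frame, and we know of no earlier undecidability result for a DMT. The main new step is a network whose listening times must solve a prescribed linear system of functional equations.

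Throughout, $(x)^+=\max(x,0)$, logarithms are to base two unless written $\ln$, and a maximum over the empty set is zero. Section II gives the model and expresses the DMT as the value of a game. Section III states the main theorem and its implications. Section IV describes the network, and Section V concludes. The detailed proofs are collected in the Appendix.

## II. System Model

### A. Basic Assumptions

A network has a source $\mathsf s$, a destination $\mathsf d$ and finitely many relays. Each terminal has one antenna unless stated otherwise. A link $e$ joins an antenna of one terminal to an antenna of another and has a positive rational exponent $a_e$. No link enters $\mathsf s$ or leaves $\mathsf d$. The gains $h_e$ are i.i.d. $\mathcal{CN}(0,1)$ and constant over the frame.

At each time, a relay either listens or transmits. The source always transmits and the destination always listens. A link is *active* if it goes from a transmitting terminal to a listening one. A listening antenna observes

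$$y[t]=\sum_{e}\mathsf{SNR}^{a_e/2}h_e\,x_e[t]+\omega[t].$$

The sum is over the active links entering that antenna, $x_e[t]$ is the symbol sent from the antenna where $e$ starts, and $\omega[t]$ is independent $\mathcal{CN}(0,1)$ noise. In a frame of length $T$, each antenna spends energy at most $T$.

The source has no CSI, each relay knows the gains of its incoming links, and the destination knows all the gains. Apart from this, schemes are unrestricted. The state and the output of a relay may be any function of its CSI, its past observations and shared randomness. In particular, relays may forward CSI. We write $K_v$ for the set of links that enter $v$ or a terminal from which $v$ can be reached. These are the links about which $v$ can learn anything.

### B. Star Networks and Scheduling Rules

A *star* is a set of links that all leave the same antenna or all enter the same antenna. In a *star network*, the links are partitioned into stars, and links of different stars share neither their transmit antenna nor their receive antenna. All the networks we construct are of this kind.

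A *fade* is a vector $\alpha$ with $0\le\alpha_e\le a_e$, and its cost is $|\alpha|=\sum_e\alpha_e$. A *rule* $\sigma$ assigns a state to each relay $v$ as a function of $(\alpha_e)_{e\in K_v}$ and of a common random seed $\theta$, whose law does not depend on $\alpha$. A *cut* is a set $\Omega$ of terminals that contains $\mathsf s$ but not $\mathsf d$. A link *crosses* it if it goes from $\Omega$ to the complement. Define

$$V_\sigma(\alpha,\Omega)=\mathbb E_\theta\sum_{\text{stars}}\ \max_{\substack{e\text{ in the star,}\\ \text{active and crossing}}}(a_e-\alpha_e),$$

$$\Gamma(D)=\sup_\sigma\ \inf_{|\alpha|\le D}\ \min_\Omega\ V_\sigma(\alpha,\Omega).\tag{2}$$

### C. Diversity-Multiplexing Tradeoff and Achievability

Let $P_e(R)$ be the infimum of the error probability over all frame lengths $T$ and all schemes with at least $2^{TR}$ messages. The optimal DMT is

$$d(r)=\liminf_{\mathsf{SNR}\to\infty}\frac{-\log P_e(r\log\mathsf{SNR})}{\log\mathsf{SNR}}.$$

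Let $d_{\rm G}(r)$ be the same quantity when every relay knows all the gains. This is the half-duplex cut-set bound.

**Proposition 1.** *In a star network, for $r>0$, the lower limit above is a limit and*

$$d(r)=\sup\{D\ge0:\ \Gamma(D)>r\},$$

*with $\sup\emptyset=0$. The same formula gives $d_{\rm G}(r)$ if every $K_v$ is replaced by the set of all links.*

*Proof:* See Appendix B. ∎

This proposition is only a tool. It adapts to star networks the approach taken in [11] for one and two relays. Applied to the fade that lowers every link entering $\mathsf d$ to strength at most $r$, it shows that $d\le d_{\rm G}\le d_{\rm MISO}$ for single-antenna terminals.

## III. Local Linear Systems and Undecidability of the DMT

### A. Local Linear Systems

Let

$$Z=\Big\{z\in\mathbb R^k:\ z\ge0,\ \ z_1\le\tfrac12,\ \ \textstyle\sum_j z_j=1\Big\}.$$

A *local linear system* consists of sets $I_1,\dots,I_q\subseteq\{1,\dots,k-1\}$ and equations with rational coefficients

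$$\sum_{i=1}^qA_{ci}f_i(z)+\sum_{j=1}^kB_{cj}z_j=\gamma_c,\qquad c=1,\dots,C.\tag{3}$$

Its *shape* is $(k,C,I_1,\dots,I_q)$. A *solution on* $Z_0\subseteq Z$ is a family of functions $f_i:Z_0\to[0,\infty)$ satisfying (3). It is *bounded* if every $f_i\le1$. It is *local* if $f_i(z)$ depends only on $(z_j)_{j\in I_i}$.

We reduce from the emptiness problem for probabilistic automata. An automaton with $\nu$ states is given by rational column-stochastic $\nu\times\nu$ matrices $\mathbf P_l$, one per letter, a rational probability vector $\pi$, a vector $\chi\in\{0,1\}^\nu$ and a rational threshold $\tau\ge\chi^{\mathsf T}\pi$. It is *empty* if

$$\chi^{\mathsf T}\mathbf P_{l_\ell}\cdots\mathbf P_{l_1}\pi\le\tau\quad\text{for all words } l_1\cdots l_\ell .$$

**Fact 1** ([15], [16], [17]). *Emptiness is undecidable, even for automata with nine states and five letters.*

These sizes come from Claus's construction, in the form proved in [17]. Any fixed sizes would serve.

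**Proposition 2.** *From an automaton one can compute a local linear system, whose shape depends only on the numbers of states and letters, with the following properties.*

1. *It has a bounded solution on $Z$.*
2. *If the automaton is empty, it has a bounded local solution on $Z$.*
3. *If the automaton is not empty, there is a finite set $Z_0\subset Z$ on which it has no local solution.*

*Proof:* See Appendix C. ∎

**Proposition 3.** *From a local linear system one can compute an acyclic single-antenna star network, whose graph depends only on the shape, and rational numbers $0<r_0<w$, with the following properties.*

1. *If the system has a bounded solution on $Z$, then $d_{\rm G}=d_{\rm MISO}$ on $[r_0,w]$.*
2. *If it has a bounded local solution on $Z$, then $d=d_{\rm MISO}$ on $[r_0,w]$.*
3. *If $d(r_0)=d_{\rm MISO}(r_0)$, then it has a local solution on every finite subset of $Z$.*

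*Proof:* The network is described in Section IV and analyzed in Appendix D. ∎

### B. The Main Theorem

**Theorem 1.** *There is a directed acyclic graph $\mathcal G$, with one source, one destination and single-antenna half-duplex relays, for which the following problem is undecidable: given positive rational exponents $(a_e)$ and a rational $r>0$, decide whether*

$$d(r)=d_{\rm MISO}(r).$$

*The problem remains undecidable under the promise that $d_{\rm G}(r)=d_{\rm MISO}(r)$.*

*Proof:* Apply Propositions 2 and 3 to an automaton with nine states and five letters. The resulting graph does not depend on the automaton. By the first parts of the two propositions, the promise holds at $r=r_0$. By the second and third parts, $d(r_0)=d_{\rm MISO}(r_0)$ if and only if the automaton is empty. Fact 1 concludes the proof. ∎

### C. Implications

The full-duplex DMT lies between $d_{\rm G}$ and $d_{\rm MISO}$. Under the promise, the three coincide. Hence one cannot decide whether the half-duplex constraint costs any diversity, nor whether a scheduler with global CSI would bring any.

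**Corollary 1.** *For the graph $\mathcal G$, the function $((a_e),r)\mapsto d(r)$ is not definable by a first-order formula over the ordered field of reals with rational constants. In particular, it is not given by any finite nesting of minimizations and maximizations of rational functions over finitely many real variables under polynomial constraints.*

*Proof:* Otherwise Tarski's procedure [18] would decide the problem of Theorem 1. ∎

The situation is different for static schedules and for global schedulers. In both cases, a rule enters (2) only through one probability vector on the finitely many network states. This vector is chosen before $\alpha$ in the first case and after $\alpha$ in the second, so both tradeoffs are definable.

Unequal exponents can be traded for antennas.

**Corollary 2.** *Suppose that every link has exponent $1$ and that terminals may have several antennas. Given such a network and a rational $r>0$, it is undecidable whether $d(r)=d_{\rm G}(r)$.*

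*Proof:* See Appendix E. ∎

## IV. The Network of a Local Linear System

The vector $z$ will be the depth of the fading on $k$ pairs of *probe links*. Each unknown $f_i$ will be a small deviation in the transmission time of a relay that can learn only about the probes in $I_i$. Each equation will be the conservation of flow at one terminal. The exponents are tuned so that, for every $z\in Z$, the target rate can be met only if no capacity is wasted along a chain of cuts. We split a link into signal levels as in the deterministic model of [10].

### A. Parameters

Put $\delta=1/(2k+2)$ and $N=2/\delta$. Let $\eta_1=\frac12$, $\eta_j=3j$ for $2\le j\le k$, and $\eta_0=z_0=0$. Define

$$\phi_j(z)=(\eta_j-z_j)-(\eta_{j-1}-z_{j-1}).$$

Each $z_j$ is an affine function of $\phi_1,\dots,\phi_k$, and on $Z$ we have

$$\sum_j(k+1-j)\,\phi_j=\sum_j\eta_j-1 .\tag{4}$$

By substituting and adding multiples of (4), we rewrite (3) on $Z$ as

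$$\sum_iA_{ci}f_i+\sum_jB'_{cj}\phi_j=\gamma'_c,\qquad\text{with all }B'_{cj}>0.\tag{5}$$

The *main terminals* are $\mathsf d$ and those in the following table. Each of the latter has a *height*, which is used to order the cuts.

| Terminals | Height |
|---|---|
| $\mathsf s$ | $0$ |
| $\mathsf u_i^+,\mathsf u_i^-$ for $1\le i\le q$ | $i\delta/(q+1)$ |
| $\mathsf o_j',\mathsf o_j'',\mathsf m_j$ for $1\le j\le k$ | $(k+1-j)\delta$ |
| $\mathsf t_c$ for $0\le c\le C$ | $\mu_c=1-c/(2C)$ |

We call $\mathsf u_i^\pm$ and $\mathsf m_j$ the *workers*. The height of a worker $v$ is written $\lambda_v$. Note that $0<\lambda_v<\frac12\le\mu_c$.

For $c\ge1$, put $b_{c,\mathsf m_j}=B'_{cj}$ and $b_{c,\mathsf u_i^\pm}=(\pm A_{ci})^+$. For a large integer $L$, define

$$b_{0v}=\lambda_vL-\sum_{c\ge1}\mu_cb_{cv},\qquad W_v=L-\sum_{c\ge0}b_{cv},\tag{6}$$

$$g_c=\frac1L\Big(\gamma'_c+\sum_vb_{cv}W_v\Big)\quad(c\ge1),\tag{7}$$

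$$r_0=\sum_v\lambda_vW_v+\delta\Big(\sum_j\eta_j-1\Big)+\sum_{c\ge1}(1-\mu_c)g_c ,\tag{8}$$

and set $w=r_0+1/N$ and $g_0=w-\sum_{c\ge1}g_c$.

As $L\to\infty$, we have $b_{0v}/L\to\lambda_v$, $W_v/L\to1-\lambda_v$ and $r_0\to\infty$, while each $g_c$ with $c\ge1$ has a finite positive limit. We can therefore compute an $L$ for which

$$b_{0v}\ge\frac{\lambda_vL}2,\qquad g_c>0,\qquad g_0\ge\frac1N,\qquad \frac12\le\frac{W_v\pm6}{L}\le1-\frac{\lambda_v}2 .\tag{9}$$

Finally, let $\lambda_{\min}=\delta/(q+1)$ and $M=2+4w/\lambda_{\min}$.

### B. Links

The probe links go from $\mathsf s$ to $\mathsf o'_j$ and to $\mathsf o''_j$, with exponent $\eta_j$.

All other connections are *bundles*. A bundle of type $(a,a')$ from one main terminal to another consists of $2N$ new relays, called *helpers*. Each helper has one incoming link of exponent $a$ from the first terminal and one outgoing link of exponent $a'$ to the second. The bundles are the following:

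- from $\mathsf s$ to each worker $v$, of type $(M,\ W_v)$;
- from each worker $v$ to each $\mathsf t_c$, of type $(b_{0v}+\dots+b_{cv},\ M)$;
- from each $\mathsf t_c$ to $\mathsf d$, of type $(M,\ g_c+\dots+g_C)$;
- *wires*, of type $(M,M)$, from each of $\mathsf o'_j,\mathsf o''_j$ to $\mathsf m_j$, to $\mathsf m_{j+1}$ if $j<k$, and to every $\mathsf u_i^-$ with $j\in I_i$;
- a wire from $\mathsf u_i^-$ to $\mathsf u_i^+$.

Links that are assigned the exponent $M$ in this list are called *large*.

The graph is acyclic and depends only on the shape. It is a star network: each helper has one incoming and one outgoing link, and each $\mathsf o'_j,\mathsf o''_j$ has one incoming link. No wire leads to a greater height. The relays $\mathsf u_i^\pm$ can learn about exactly the probes $j\in I_i$, and $\mathsf m_j$ about the probes $j$ and $j-1$.

Exactly $2N$ links of exponent $w$ enter $\mathsf d$. The other links entering $\mathsf d$ have exponent at most $w-g_0\le r_0$. Thus

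$$d_{\rm MISO}(r)=2N(w-r)\ \text{ on }[r_0,w],\qquad d_{\rm MISO}(r_0)=2.\tag{10}$$

### C. Discussion

*1) Exact and approximate values:* Theorem 1 concerns the exact DMT. For star networks, $d(r)$ can still be approximated to any precision. Indeed, Appendix B shows that for $D_1<D_2$, either $\Gamma(D_1)>r$ or $\Gamma(D_2)<r$, and that a finite linear program eventually certifies one of the two. What is impossible is to determine, in general, whether the gap to the bound is zero.

*2) Practical considerations:* The graph $\mathcal G$ is very large and its exponents are very uneven. The theorem limits general characterizations and leaves room for exact results on particular families such as those of [1], [6]–[11].

## V. Conclusion and Future Work

We proved that it is undecidable whether a half-duplex relay network with receiver CSI achieves the transmit diversity bound. This holds for one message, independent Rayleigh fading, single antennas and a fixed graph. The cause is that relays with different information about the channel must share the load without a scheduler.

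Three questions remain. We do not know whether the result holds when the terminals have single antennas and all exponents are also equal. We do not know the smallest number of relays for which it holds. Finally, outside star networks, we do not know whether the DMT can even be approximated.

## Appendix

### A. Preliminaries

For a cut and a choice of states, let $\mathbf H$ be the matrix with entries $\mathsf{SNR}^{a_e/2}h_e$ on the active crossing links and zero elsewhere. In a star network, $\mathbf H$ is a direct sum of single rows and single columns. Therefore

$$\log\det(\mathbf I+\mathbf H\mathbf H^\dagger)=\sum_{\text{stars}}\log\Big(1+\sum_e\mathsf{SNR}^{a_e}|h_e|^2\Big),\tag{11}$$

where the inner sum is over the active crossing links of the star.

**Fact 2** ([10, Sec. VIII]). *Consider a full-duplex multi-antenna Gaussian relay network whose gains are random, constant over the frame and known to the destination. With long frames, QMF at rate $R$ has error probability at most*

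$$\Pr\Big\{\min_\Omega\log\det(\mathbf I+\mathbf H\mathbf H^\dagger)<R+\kappa\Big\}+o(1),$$

*where $\kappa$ depends only on the numbers of antennas.*

**Lemma 1.** *Fix a half-duplex scheme of rate $R$, with error probability $P_e(h)$ given the gains $h$. Let $\theta$ consist of a uniform time index, the message, all the noises and the shared randomness. The state of relay $v$ at that time is a function of $\theta$ and $(h_e)_{e\in K_v}$. Moreover, for every $h$ and every cut,*

$$(1-P_e(h))R\le\mathbb E_\theta\log\det(\mathbf I+\mathbf H\mathbf H^\dagger)+\kappa',$$

*where $\kappa'$ depends only on the total number $n_a$ of antennas.*

*Proof:* The first claim follows by induction on time, since $K_u\subseteq K_v$ whenever there is a link from $u$ to $v$.

Now fix $h$ and condition on the shared randomness. The states and inputs of the terminals outside $\Omega$ are functions of their past observations. Let $S_t$ be the vector of all states at time $t$. Fano's inequality and the chain rule give

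$$(1-P_e(h))R-1\le\frac1T\sum_tI\big(S_t,X_{\Omega,t};Y_{\Omega^c,t}\mid Y_{\Omega^c}^{t-1}\big).$$

The variable $S_t$ contributes at most $n_a$ bits. By the Gaussian maximum entropy bound and concavity, the rest is at most

$$\sum_Sp_S\log\det(\mathbf I+\mathbf H_S\mathbf Q_S\mathbf H_S^\dagger).$$

Here $p_S$ is the probability of $S$ at the uniform time, and $\mathbf Q_S$ is the conditional second-moment matrix of $X_\Omega$. The energy constraint gives $\mathbf Q_S\preceq(n_a/p_S)\mathbf I$. Replacing $\mathbf Q_S$ by $\mathbf I$ therefore loses at most $\sum_Sp_S\,n_a\log(n_a/p_S)\le n_a\log n_a+n_a^2$. ∎

### B. Proof of Proposition 1

Let $\Sigma=\sum_ea_e$.

*1) Discretization:* Let $\Gamma_n(D)$ be (2) with each $\alpha_e$ restricted to the multiples of $a_e/n$. The seed then selects one of finitely many decision tables, so $\Gamma_n(D)$ is the value of a linear program. Rounding a fade down to the grid does not increase its cost. For fixed states, it changes a cut value by at most $\Sigma/n$. Hence

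$$\Gamma_n(D)-\Sigma/n\le\Gamma(D)\le\Gamma_n(D).$$

*2) Monotonicity:* Let $0<\rho<1$. The map $\alpha_e\mapsto\rho a_e+(1-\rho)\alpha_e$ acts on each link separately and multiplies every $a_e-\alpha_e$ by $1-\rho$. Composing rules with it gives, for $D\le\Sigma$,

$$\Gamma\big(D+\rho(\Sigma-D)\big)\le(1-\rho)\Gamma(D).$$

Also $\Gamma(D)=0$ for $D\ge\Sigma$. So $\Gamma(D)\ge r>0$ implies $\Gamma(D')>r$ for all $D'<D$.

*3) Achievability:* Suppose $\Gamma(D)>r$. By Step 1, there are $r'>r$ and a rule that depends only on rounded fades and has all cut values at least $r'$ whenever $|\alpha|\le D$. By rational approximation, we may take its seed uniform on a finite set $\{1,\dots,\ell\}$. Put

$$\alpha_e(h)=\min\Big\{a_e,\ \Big(\frac{-\log|h_e|^2}{\log\mathsf{SNR}}\Big)^+\Big\}.$$

The frame starts with a preamble. In it, the relays take turns sending the rounded fades they know over their outgoing links, for as many rounds as there are relays. The gains are almost surely nonzero. With enough repetitions, each relay $v$ thus learns the rounded fades of $K_v$, with total error probability at most $\mathsf{SNR}^{-D}$. The length of the preamble does not depend on $T$.

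The rest of the frame is divided into blocks of $\ell$ channel uses, and use $t$ of each block follows the rule with seed $t$. A block is one use of a full-duplex network with $\ell$ times as many antennas, in which inactive links have gain zero. To emulate it, a relay discards its output when it listens, and uses fresh noise as its observation when it transmits.

By (11), every cut of this network has value at least $\ell r'\log\mathsf{SNR}$ when $|\alpha(h)|\le D$. At high SNR, Fact 2 then gives an error probability of at most $\Pr\{|\alpha(h)|>D\}+2\,\mathsf{SNR}^{-D}$. Since $\Pr\{\alpha_e>t\}\le\mathsf{SNR}^{-t}$, we have $\mathbb E\,\mathsf{SNR}^{\alpha_e}\le1+a_e\ln\mathsf{SNR}$. Markov's inequality gives

$$\Pr\{|\alpha(h)|>D\}\le\mathsf{SNR}^{-D}\prod_e(1+a_e\ln\mathsf{SNR}).$$

Thus $d(r)\ge D$.

*4) Converse:* Suppose that, along a sequence of SNRs, some schemes of rate $r\log\mathsf{SNR}$ have error probability $o(\mathsf{SNR}^{-D})$. Fix $n$. For each link $e$ and each grid value $t$, draw an independent gain $h_e^{t}$ from $\mathcal{CN}(0,1)$ conditioned on $|h_e^t|^2\le\mathsf{SNR}^{-t}$. The conditioning event has probability at least $\frac12\mathsf{SNR}^{-t}$.

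For a grid fade $\alpha$, let $h^\alpha=(h_e^{\alpha_e})_e$. If $|\alpha|\le D$, the law of $h^\alpha$ is that of $h$ conditioned on an event of probability at least a constant times $\mathsf{SNR}^{-D}$. Hence $\mathbb E\,P_e(h^\alpha)\to0$. There are finitely many grid fades, so some draw makes $P_e(h^\alpha)=o(1)$ for all those with $|\alpha|\le D$.

Fix such a draw, and assign to $\alpha$ the states that the scheme uses under $h^\alpha$. By Lemma 1, this is a rule. By Lemma 1 and (11), its cut values are at least $r-o(1)$. Thus $\Gamma_n(D)\ge r$ for all $n$, and so $\Gamma(D)\ge r$. By Step 2, $D\le\sup\{D':\Gamma(D')>r\}$. This bounds the upper limit and completes the proof for $d$.

With global CSI the proof is the same, without the preamble. ∎

### C. Proof of Proposition 2

*1) The system:* Take $k=2\nu+4$ and write $z=(z_1,z_2,x,y,\varepsilon,z_k)$ with $x,y\in\mathbb R^\nu$. The entries of $(x,y,\varepsilon)$ are the *data coordinates*. For a set $S$ of them, $z_S$ is the subvector and $z(S)$ is its sum. The unknowns, with their arguments, are

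$$Q_0(z_2),\qquad Q_S(z_S)\ \text{ for }1\le|S|\le3,\qquad F(x,\varepsilon),\qquad G(y,\varepsilon).$$

The first constraints are

$$|Q_S-Q_0|\le2\big(1-z_2-z(S)\big),\tag{12}$$

$$|Q_0-1|\le2z_2,\qquad|Q_0-\tfrac14|\le3-4z_1-2z_2,\tag{13}$$

and, for one fixed set $S_0$ of three data coordinates,

$$\sum_{\emptyset\ne S\subseteq S_0}(-1)^{|S|}Q_S=0.\tag{14}$$

Equation (14) is Fréchet's characterization of quadratic polynomials [19].

For a polynomial $p$ of degree at most two in the data coordinates, let $\langle p\rangle$ be the result of replacing $z_j^2$ by $Q_{\{j\}}$ and $z_jz_{j'}$ by $\frac12(Q_{\{j,j'\}}-Q_{\{j\}}-Q_{\{j'\}})$. This expression is affine in the unknowns and in $z$. Put

$$\Delta(x,y)=\nu\varepsilon^2+\|x-y\|_2^2,\qquad\text{so that}\qquad\Delta(x,y)\ge\varepsilon\|x-y\|_1.$$

The remaining constraints are

$$\langle\varepsilon\chi^{\mathsf T}x\rangle\le F\le\varepsilon\tau/4+\langle\Delta(x,\pi/4)\rangle,\tag{15}$$

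$$F\le G+\langle\Delta(x,y)\rangle,\qquad G\le F+\langle\Delta(\mathbf P_lx,y)\rangle\ \text{ for every letter }l.\tag{16}$$

To reach the form (3), write each inequality as $E\ge0$ with $E$ affine. Replace it by $E=Kf$, where $f$ is a new unknown allowed to depend on $z_1,\dots,z_{k-1}$. The constant $K>0$ is an upper bound on $E$ when all its arguments lie in $[0,1]$.

*2) Solutions:* Take $Q_0=(1-z_2)^2$ and $Q_S=z(S)^2$. Then (14) is an identity, and (12) and the first part of (13) follow by factoring a difference of squares. For the second part of (13), note that

$$|\tfrac12-z_2|\le(\tfrac12-z_1)+(1-z_1-z_2)\quad\text{on }Z,$$

and that $|Q_0-\frac14|\le2|\frac12-z_2|$. With this choice, $\langle p\rangle=p$.

The functions $F=G=\varepsilon\chi^{\mathsf T}x$ satisfy (15) and (16), because $\chi^{\mathsf T}\pi\le\tau$. This proves part 1. This solution is not local, since $G$ depends on $x$.

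Now suppose the automaton is empty. Let

$$\Psi(x)=\sup\chi^{\mathsf T}\mathbf P_{l_\ell}\cdots\mathbf P_{l_1}x,$$

where the supremum is over all words, including the empty one. The row vectors $\chi^{\mathsf T}\mathbf P_{l_\ell}\cdots\mathbf P_{l_1}$ have entries in $[0,1]$. Hence $|\Psi(x)-\Psi(y)|\le\|x-y\|_1$, and $0\le\Psi\le1$ on the vectors that occur. Moreover,

$$\Psi(x)\ge\chi^{\mathsf T}x,\qquad\Psi(\mathbf P_lx)\le\Psi(x),\qquad\Psi(\pi/4)\le\tau/4.$$

It follows that $F=\varepsilon\Psi(x)$ and $G=\varepsilon\Psi(y)$ satisfy (15) and (16). This proves part 2.

*3) Obstruction:* Suppose a word $l_1\cdots l_\ell$ exceeds the threshold. Let $x^0=\pi/4$ and $x^t=\mathbf P_{l_t}x^{t-1}$. Choose a rational $\varepsilon\in(0,\frac12]$ with

$$\chi^{\mathsf T}x^\ell>\tau/4+(2\ell+1)\nu\varepsilon.\tag{17}$$

Choose an even $n$ such that $\varepsilon$ and all entries of all $x^t$ are multiples of $1/n$. Let $Z_0$ be the set of points of $Z$ whose coordinates are multiples of $1/n$. Assume there is a local solution on $Z_0$.

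Put $s(t)=Q_0(1-t)$. Given $z_S$, apply (12) at the point with this $z_S$, with $z_2=1-z(S)$, and with all other coordinates zero. By locality, $Q_S(z_S)=s(z(S))$ throughout $Z_0$.

Equation (14) at $z_{S_0}=0$ gives $s(0)=0$. At $z_{S_0}=(t,1/n,1/n)$, it gives

$$s(t+2/n)-2s(t+1/n)+s(t)=s(2/n)-2s(1/n).$$

So $s$ is a polynomial of degree at most two on the grid. By (13), at $z_2=0$ and at $z_1=z_2=\frac12$, we have $s(1)=1$ and $s(\frac12)=\frac14$. Therefore $s(t)=t^2$, and $\langle p\rangle=p$ on $Z_0$.

We now use points with $z_1=z_2=0$ and the chosen $\varepsilon$. Since $x$ and $y$ will each have sum $\frac14$, the coordinate $z_k$ can take the remaining mass. Apply (16) at $(x,y)=(x^t,x^t)$ and at $(x^{t-1},x^t)$. By locality,

$$F(x^t,\varepsilon)\le G(x^t,\varepsilon)+\nu\varepsilon^2\le F(x^{t-1},\varepsilon)+2\nu\varepsilon^2.$$

Together with (15), this gives

$$\varepsilon\chi^{\mathsf T}x^\ell\le F(x^\ell,\varepsilon)\le\varepsilon\tau/4+(2\ell+1)\nu\varepsilon^2,$$

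which contradicts (17). This proves part 3. ∎

### D. Proof of Proposition 3

*1) Proof of parts 1 and 2:* We give a rule for which

$$V_\sigma(\alpha,\Omega)\ge w-\frac{|\alpha|}{2N}\qquad\text{for every cut and all }|\alpha|\le2.\tag{18}$$

By Proposition 1 and (10), this suffices.

Let $\alpha'_j,\alpha''_j$ be the fades of the probe links into $\mathsf o'_j,\mathsf o''_j$. Put

$$z_j=\tfrac12(\alpha_j'+\alpha_j''),\qquad\zeta=1-\sum_jz_j\in[0,1].$$

Let $\tilde z\in Z$ be obtained by adding $\zeta$ to $z_k$. Worker $v$ will transmit with probability $p_v=(W_v+\xi_v)/L$, where

$$\xi_{\mathsf m_j}=\phi_j(z),\qquad\xi_{\mathsf u_i^\pm}=\pm f_i(\tilde z).$$

Since $k\notin I_i$, these quantities are known to the relays concerned when the solution is local. With global CSI they are known for any solution. On observations that cannot arise with $|\alpha|\le2$, the rule is arbitrary. The numbers $\phi_j(\alpha')$, $\phi_j(\alpha'')$ and their average $\phi_j(z)$ lie in $[0,6]$. So (9) gives $\frac12\le p_v\le1-\lambda_v/2$.

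The seed consists of a uniform variable $U\in[0,1]$ and two fair coins, all independent.

- Worker $v$ transmits when $U<p_v$.
- In each bundle, $N$ helpers listen when the first coin is heads, and the other $N$ listen when it is tails.
- The relays $\mathsf o'_j$ and $\mathsf t_c$ listen when the second coin is heads, and the $\mathsf o''_j$ listen when it is tails.

A relay that is not listening transmits.

Every large link is active with probability at least $\lambda_{\min}/4$. If one crosses the cut, then $V_\sigma\ge(M-2)\lambda_{\min}/4=w$, and (18) holds. Assume from now on that none crosses. Then no wire goes from $\Omega$ to its complement. If any other bundle does, all $2N$ of its links that are not large cross the cut.

Consider an ordinary flow network on the main terminals, with the following capacities.

| Arc | Capacity |
|---|---|
| $\mathsf s\to\mathsf o'_j$ and $\mathsf s\to\mathsf o''_j$ | $\phi_j(\alpha')/2$ and $\phi_j(\alpha'')/2$ |
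| $\mathsf s\to v$ | $W_v(1-p_v)$ |
| $v\to\mathsf t_c$ | $b_{cv}p_v$ |
| $\mathsf t_c\to\mathsf d$ | $g_c$ |
| wires | $\infty$ |

We compare $V_\sigma$ with the capacity of the cut in this network. The strengths in the source star are partial sums of the $\phi_j(\alpha')$ or of the $\phi_j(\alpha'')$. The exponents in the outgoing star of $v$ are partial sums of the $b_{cv}$, and those in the star of $\mathsf d$ are partial sums of the $g_c$. All the summands are nonnegative. So in each of these stars, the strongest crossing connection is at least the sum of the corresponding summands over all crossing connections. The incoming star of a worker $v\notin\Omega$ gives $W_v(1-p_v)$ directly.

It remains to account for fading inside the bundles. At each time, $N$ helpers of a bundle are in the state needed for their link to be used. The least faded of these $N$ links has at most their average fade. Averaging over the first coin, the loss is at most the total fade of the bundle divided by $2N$. Hence

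$$V_\sigma(\alpha,\Omega)\ge(\text{capacity of the cut})-\frac{\beta}{2N},\tag{19}$$

where $\beta=|\alpha|-2(1-\zeta)$ is the total fade outside the probes.

Now saturate all arcs leaving $\mathsf s$ and all arcs $v\to\mathsf t_c$. Route the flow of $\mathsf o'_j$ and $\mathsf o''_j$ to $\mathsf m_j$, and send $f_i(\tilde z)\ge0$ from $\mathsf u_i^-$ to $\mathsf u_i^+$. Flow is conserved at each worker, because (6) gives

$$p_v\sum_{c\ge0}b_{cv}-W_v(1-p_v)=Lp_v-W_v=\xi_v.\tag{20}$$

First suppose $\zeta=0$. By (5) and (7), the relay $\mathsf t_c$ receives exactly $g_c$ for each $c\ge1$. By (4), (6) and (8), the relay $\mathsf t_0$ receives

$$\sum_vb_{0v}p_v=\sum_v\lambda_v(W_v+\xi_v)-\sum_{c\ge1}\mu_cg_c=r_0-\sum_{c\ge1}g_c=g_0-\frac1N.$$

For general $\zeta$, compare with the flow for $\tilde z$. The only worker affected is $\mathsf m_k$, whose probability $p_{\mathsf m_k}$ is larger by $\zeta/L$. So each $\mathsf t_c$ with $c\ge1$ still receives at least $g_c$. By (9), the inflow of $\mathsf t_0$ increases by at least $\delta\zeta/2=\zeta/N$.

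After discarding any excess, the flow into $\mathsf d$ is at least $w-(1-\zeta)/N$. Every cut has at least this capacity, and (19) gives (18).

*2) Proof of part 3:* Suppose $d(r_0)=2$, and let $Z_0\subset Z$ be finite. Fix $0<\rho<1$. To each $z\in Z_0$, associate the fade equal to $(1-\rho)z_j$ on both probes $j$ and to zero elsewhere. Its cost is $2(1-\rho)<2$. By Proposition 1, some rule has all cut values at least $r_0$ at all these fades.

Let $p_v(z)$ be the probability that worker $v$ transmits under this rule. Then $p_{\mathsf u_i^+}(z)$ depends only on $(z_j)_{j\in I_i}$. Let $\rho\to0$ along a sequence for which these finitely many probabilities converge. We keep the same notation for the limits, which have the same locality property.

Call a set $\Omega$ of main terminals *admissible* if it contains $\mathsf s$ but not $\mathsf d$, no wire leaves it, and it does not separate $\mathsf o'_j$ from $\mathsf o''_j$ for any $j$. Extend it to a cut as follows. Put the helpers of each bundle $v\to\mathsf t_c$ on the side of $\mathsf t_c$, and all other helpers on the side of the terminal that feeds them. No large link then crosses. Bounding each star by its strongest crossing link and passing to the limit, we obtain $\mathcal C(\Omega)\ge r_0$, where

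$$\begin{aligned}\mathcal C(\Omega)={}&\max_{\mathsf o'_j\notin\Omega}(\eta_j-z_j)+\sum_{v\notin\Omega}W_v(1-p_v)\\&+\sum_{v\in\Omega}p_v\max_{\mathsf t_c\notin\Omega}(b_{0v}+\dots+b_{cv})+\max_{\mathsf t_c\in\Omega}(g_c+\dots+g_C).\end{aligned}$$

For $0<t\le1$, let $\Omega_t$ be the set of main terminals other than $\mathsf d$ of height less than $t$. It is admissible, since no wire leads to a greater height. Integrating term by term gives

$$\begin{aligned}\int_0^1\mathcal C(\Omega_t)\,dt={}&\delta\sum_j(\eta_j-z_j)+\sum_v\lambda_vW_v(1-p_v)\\&+\sum_vp_v\sum_{c\ge0}(\mu_c-\lambda_v)b_{cv}+\sum_{c\ge1}(1-\mu_c)g_c.\end{aligned}$$

By (6), the coefficient of $p_v$ is $\sum_{c\ge0}\mu_cb_{cv}-\lambda_vL=0$. By (8), the integral therefore equals $r_0$. The integrand is a step function that is everywhere at least $r_0$, so it equals $r_0$ on every step. All its jumps vanish.

Put $\xi_v=Lp_v-W_v$. Using the first equality in (20), we read off the jumps:

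- at the height of $\mathsf m_j$, we get $\xi_{\mathsf m_j}=\phi_j(z)$;
- at the height of $\mathsf u_i^\pm$, we get $\xi_{\mathsf u_i^+}+\xi_{\mathsf u_i^-}=0$;
- at the height $\mu_c$ with $c\ge1$, we get $\sum_vb_{cv}p_v=g_c$.

Define $f_i=\xi_{\mathsf u_i^+}$, which depends only on $(z_j)_{j\in I_i}$. Substituting the first two relations and (7) into the third gives (5), and hence (3).

Finally, let $t$ be the height of $\mathsf u_i^+$. No wire leaves $\mathsf u_i^+$, so $\Omega_t\cup\{\mathsf u_i^+\}$ is admissible. Its value is $r_0+f_i$, and therefore $f_i\ge0$. Thus $(f_i)$ is a local solution on $Z_0$. ∎

### E. Proof of Corollary 2

Take an instance from the proof of Theorem 1. Multiplying all exponents and $r$ by a common factor multiplies $d$ and $d_{\rm G}$ by that factor, so we may assume the $a_e$ are integers. Give each terminal $\max_ea_e$ antennas. Replace each link $e$ by $a_e$ links of exponent $1$, where link $(e,l)$ joins antenna $l$ to antenna $l$, for $l=1,\dots,a_e$. The result is a star network. We show that it has the same function $\Gamma$, both with receiver CSI and with global CSI.

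Given fades $\hat\alpha_{e,l}$ of the new links, put $\alpha_e=\sum_l\hat\alpha_{e,l}$. For any set $E_0$ of links in one original star,

$$\sum_l\ \max_{e\in E_0:\ a_e\ge l}(1-\hat\alpha_{e,l})\ \ge\ \max_{e\in E_0}(a_e-\alpha_e).\tag{21}$$

So a rule for the original network gives a rule for the new one that is at least as good.

Conversely, given $\alpha$, define $\hat\alpha$ by

$$1-\hat\alpha_{e,l}=\min\{1,(a_e-\alpha_e-l+1)^+\}.$$

Then $\sum_l\hat\alpha_{e,l}=\alpha_e$, and (21) holds with equality. So a rule for the new network gives an equally good rule for the original one.

Both maps act on each link separately and preserve the cost. By Proposition 1, the two networks have the same $d$ and the same $d_{\rm G}$. The claim follows from Theorem 1. ∎
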